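\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Var}{{\sf Var}}
\newcommand{\Eq}{E^*_{\sf q}}

\begin{document}
\title{Limits of Unequal Error Protection in the Noisy 20 Questions Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the mean squared error (MSE) of a real target can decay when $N$ binary queries are fixed in advance and answered through a binary symmetric channel with crossover probability $\epsilon$ and capacity $C$. Chung, Sadler, Zheng and Hero showed that on a very noisy channel, superposition coding can achieve a larger quantized-MSE exponent than random coding at the same rate $R$. We show that the optimal exponent over all non-adaptive policies is $(1+O(C))\max\{C/2-R,\,C/3\}$. This follows from a new converse that holds for every $\epsilon$. At $\epsilon=0.45$ it reduces the ratio between the best upper and lower bounds on the MSE exponent from $1.50$ to less than $1.001$. The method also gives the exponent of every error moment, in the very noisy limit and exactly for the unlimited-bandwidth Gaussian channel. At low noise, we prove that unequal error protection improves the best known MSE exponent for all $\epsilon\le 0.0359$, and that the gap to the noiseless exponent has order exactly $1/\ln(1/\epsilon)$.
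\end{abstract}

\section{Introduction}

Suppose that a player wants to locate a target $X\sim\text{unif}[0,1]$ by asking an oracle whether $X$ lies in each of $N$ sets. All sets are chosen before any answer arrives, and every answer passes through a binary symmetric channel, BSC($\epsilon$), with $0<\epsilon<1/2$. An error in a leading bit of $X$ costs much more than an error in a trailing bit, which suggests unequal error protection (UEP). This paper asks two questions. How small can the estimation error of any such policy be? And when does UEP help to reach that limit?

Variani {\it et al.}~\cite{variani} showed that repeating queries on individual bits gives an MSE that decays exponentially in $\sqrt N$. Chung, Sadler, Zheng and Hero~\cite{chung} used superposition codes~\cite{cover} instead. Their main theorem states that on a very noisy channel, at rates between about $C/6$ and $C$, these codes have a larger quantized-MSE exponent than random block codes. It compares two policies and leaves the optimum open. The different criterion of resolution at a fixed failure probability is treated in~\cite{zhou}.

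Non-adaptive querying is also an instance of parameter modulation and estimation. There the standard scheme quantizes $X$ at an optimized rate and protects all bits equally~\cite{hochwald,merhav}. The best bounds we know for discrete channels are those of Merhav~\cite{merhav}, which place the MSE exponent of a very noisy channel between $C/3$ and $C/2$. For the unlimited-bandwidth Gaussian channel, Burnashev~\cite{b84,b85} proved that the standard scheme has the optimal exponent for error moments of order $\rho\ge2$. Weinberger and Merhav~\cite{wm} describe the gap that remained for $\rho<2$. They also suggest that UEP might improve on the standard scheme over band-limited channels, but report no such improvement.

Our main contribution is a converse for all non-adaptive policies (Theorem~\ref{thm:main}). It improves the upper bound of~\cite[Theorem 1]{merhav} on the MSE exponent for every $\epsilon$, and it is asymptotically tight at every rate in the very noisy regime of~\cite{chung}. The same method settles every moment in that regime and on the Gaussian channel (Theorem~\ref{thm:moments}). We then show that at low noise UEP does beat the standard scheme (Theorem~\ref{thm:low}). We do not determine the exact exponent at a fixed $\epsilon$.

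Section~\ref{sec:problem} defines the exponents, and Section~\ref{sec:review} reviews the known bounds. Section~\ref{sec:converse} develops the converse, and Section~\ref{sec:low} treats low noise. Section~\ref{sec:compare} compares the bounds, and Section~\ref{sec:future} lists open problems. Proofs are in the Appendices.

\subsection{Notations}
Logarithms are natural, bits are written as $\pm1$, and $[K]=\{1,\dots,K\}$. The binary entropy and divergence are $H_{\sf B}$ and $D_{\sf B}$, and $\phi(x)=\ln2-H_{\sf B}((1-x)/2)$. We put
\[
t=1-2\epsilon,\qquad \zeta=2\sqrt{\epsilon(1-\epsilon)},\qquad L=\ln\frac1\zeta,\qquad r(s)=\ln\frac{2}{1+\zeta^{1/s}} .
\]
The capacity is $C=\phi(t)$ and the cutoff rate is $E_0=r(1)$. The function $r$ decreases to zero, and $s\,r(s)\le L/2$ by the AM--GM inequality. We will use the expansions
\begin{equation}\label{eq:series}
C=\sum_{n\ge1}\frac{t^{2n}}{2n(2n-1)},\qquad L=\sum_{n\ge1}\frac{t^{2n}}{2n},\qquad E_0=\sum_{n\ge1}\binom{2n}{n}4^{-n}\frac{t^{2n}}{2n}.
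\end{equation}
Code sizes satisfy $\ln K=O(N)$. Every $o(N)$ term is uniform over messages and over distributions on messages.

\section{Problem Statement: Optimal Exponents of Non-Adaptive Querying}\label{sec:problem}

A {\it policy} consists of measurable sets $Q_1,\dots,Q_N\subset[0,1]$ and an estimator $\hat X$ based on the noisy answers. At rate $R>0$ the resolution is $k=\lceil NR/\ln2\rceil$ bits. As in~\cite{chung}, the quantized cost $c_{\sf q}(X,\hat X)$ is $(j2^{-k})^2$, where $j$ is the integer nearest to $2^k|X-\hat X|$, with ties rounded down. Define
\[
\Eq(R)=\sup\liminf_{N\to\infty}\frac{-\ln\E[c_{\sf q}(X,\hat X)]}{N},\qquad
E^*_\rho=\sup\liminf_{N\to\infty}\frac{-\ln\E|X-\hat X|^\rho}{N},
\]
where the suprema run over all sequences of policies. The MSE exponent is $E^*=E^*_2$. Since $c_{\sf q}\le4|X-\hat X|^2$, we have $\Eq(R)\ge E^*$ for every $R$.

A {\it code} of size $K$ consists of words $z_1,\dots,z_K\in\{\pm1\}^N$ and a decoder $\hat m(y)\in[K]$. Let $d(a,m)$ be the Hamming distance between $z_a$ and $z_m$, and let $W(y|m)$ be the output distribution of the BSC($\epsilon$) on input $z_m$. The {\it index errors} are
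\[
e_m=\sum_yW(y|m)\,|\hat m(y)-m|^\rho,\qquad \bar e=\frac1K\sum_me_m ,
\]
with $\rho=2$ unless stated otherwise.

\begin{lem}\label{lem:code}
A policy with quantized MSE at most $D$ yields, for every $K<2^k$, a code with $\bar e\le9K^2D$. A policy with $\E|X-\hat X|^\rho\le D$ yields, for every $K$, a code with $\bar e\le(2K)^\rho D$. Conversely, a code yields a policy with MSE at most $(2\bar e+1)/K^2$.
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:code}.\end{IEEEproof}

\section{Review of Known Policies and Bounds}\label{sec:review}

Random block coding achieves the quantized-MSE exponent $E_{\sf r}(R)$, the random-coding exponent~\cite{gallager,chung}. This function is convex, vanishes at $C$, and is at least $E_0-R$, with equality up to the critical rate. For a very noisy channel and $E_0/3<R<C$, Theorem~1 of~\cite{chung} shows that superposition coding achieves
\begin{equation}\label{eq:spc}
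E_{\sf q,spc}(R)=\tfrac23E_0'>E_{\sf r}(R).
\end{equation}
Here $E_0'$ and $C'$ are the cutoff rate and capacity of the noisier BSC for which $C-R=C'-E_0'/3$. As $\epsilon\to1/2$, this exponent is asymptotic to $\frac25(C-R)$.

For the MSE, Theorems~1 and~2 of~\cite{merhav} give\footnote{The arXiv version of~\cite{merhav} also quotes the value $C/3$ for a data-processing upper bound in the very noisy limit. The expression displayed there, $C\sum_i\alpha_i(1-\alpha_i)/\sum_i\min\{\alpha_i,(1-\alpha_i)/2\}$, is at least $2C/3$ by a termwise comparison, so we read that value as a misprint.}
\begin{equation}\label{eq:merhav}
E_{\sf M}:=\max_{s\ge1}\frac{2s\,r(s)}{s+2}\;\le\;E^*\;\le\;\min\Big\{\frac L2,\;2\ln2-3\ln\big(\epsilon^{1/3}+(1-\epsilon)^{1/3}\big)\Big\}.
\end{equation}
Taking $s=1$ shows that $\Eq(R)\ge\frac23E_0$, which already exceeds~\eqref{eq:spc}. The policy behind this bound never asks about the bits beyond rate $E_0/3$. If all $k$ bits must also be recovered, one can still improve on~\eqref{eq:spc}, with no assumption on the noise, by dividing the queries between two codes.

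\begin{prop}\label{prop:share}
For every $\epsilon$ and every $R\in(E_0/3,C)$, each quantized-MSE exponent below
\[
T(R)=\frac{2E_0}{3C-E_0}\,(C-R)
\]
is achieved by a policy that also recovers all $k$ bits with probability tending to one. Moreover, $T(R)>\max\{E_{\sf r}(R),E_{\sf q,spc}(R)\}$.
\end{prop}
\begin{IEEEproof}Appendix~\ref{app:share}.\end{IEEEproof}

\section{A Converse for All Non-Adaptive Querying Policies}\label{sec:converse}

Under maximum-likelihood decoding, the union bound gives
\begin{equation}\label{eq:union}
e_m\le\sum_{a\ne m}|a-m|^2\zeta^{d(a,m)}.
\end{equation}
Our plan is to reverse this inequality on average. That is possible when the pairwise error events overlap little, and we express small overlap as decodability of the code over an auxiliary channel.

\subsection{From Approximate Localization to Decoding}

\begin{lem}\label{lem:zoom}
Let $\cM\subset[K]$ and $\kappa\ge1$. Suppose that each message in $\cM$ generates an observation $B=(B_1,\dots,B_N)$ with independent coordinates in a fixed alphabet of size at most three. Suppose also that for every distribution of $M$ on $\cM$ there is a possibly randomized estimator $\hat M(B)$ with
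\[
\E\ln(1+|\hat M-M|)\le\kappa I(M;B)+o(N).
\]
Then $H(M)\le\kappa I(M;B)+o(N)$ for every distribution on $\cM$.
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:zoom}.\end{IEEEproof}

This lemma is what handles an arbitrary number of protection levels. Its proof chooses a distribution under which no appreciable part of the message can be decoded. Under that distribution, the logarithm of the error of any estimator is essentially at least $H(M)$.

\subsection{Reversing the Union Bound}

For a message $a$, define the {\it midpoint channel}
\begin{equation}\label{eq:mid}
V_a(y|m)=\zeta^{-d(a,m)}\sqrt{W(y|a)W(y|m)}=V_m(y|a).
\end{equation}
It outputs a fair bit where $z_m$ and $z_a$ differ, and it acts as the BSC($\epsilon$) where they agree.

\begin{lem}\label{lem:pair}
Let $\rho\ge1$, $\vartheta\in[0,1]$ and $\cM\subset[K]$. Suppose that for every $a\in\cM$ and every distribution of $M$ on $\cM$, the output $B$ of $V_a$ satisfies $I(M;B)\ge\vartheta H(M)-o(N)$. Then
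\begin{equation}\label{eq:reverse}
\sum_{a,m\in\cM,\ a\ne m}|a-m|^{\rho-1+\vartheta}\,\zeta^{d(a,m)}\le e^{o(N)}\sum_{m\in\cM}e_m .
\end{equation}
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:pair}.\end{IEEEproof}

The hypothesis is trivial for $\vartheta=0$. In turn, \eqref{eq:reverse} shows that a sample from the posterior distribution localizes the message, so that Lemma~\ref{lem:zoom} gives a larger $\vartheta$. Iterating leads to the value
\begin{equation}\label{eq:theta}
\theta=\min\Big\{1,\ \frac{C}{2L-E_0-C}\Big\}.
\end{equation}

\begin{lem}\label{lem:boot}
Let $\rho=2$ and $0\le\vartheta<\theta$. Every code with $\bar e\le1$ has a subset $\cM$ of size $\Omega(K)$ that satisfies~\eqref{eq:reverse}. If $\epsilon\ge0.131$, then $\theta=1$ and the conclusion also holds for $\vartheta=1$.
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:boot}.\end{IEEEproof}

Controlling the overlap of pairwise errors is a standard step in bounding the reliability function~\cite{barg}. Posterior sampling over an auxiliary channel is used in~\cite{ag} to bound the rate of codes with a given minimum distance.

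\subsection{Bounds on the Quantized-MSE Exponent and the MSE Exponent}

\begin{thm}\label{thm:main}
For every $\epsilon\in(0,1/2)$ and every $R>0$,
\begin{equation}\label{eq:main}
\max\Big\{E_0-R,\ \frac23E_0\Big\}\le\Eq(R)\le\max\Big\{\frac L2-\theta R,\ 2r(2+\theta)\Big\}.
\end{equation}
For $R\ge r(2+\theta)$ we have $E^*\le\Eq(R)\le2r(2+\theta)$. In particular, for $\epsilon\ge0.131$,
\[
\frac23\ln\frac2{1+\zeta}\le E^*\le2\ln\frac2{1+\zeta^{1/3}} .
\]
\end{thm}
\begin{IEEEproof}Appendix~\ref{app:main}.\end{IEEEproof}

By~\eqref{eq:series}, both $E_0$ and $L/2$ equal $C/2+O(C^2)$. Since $2r(3)\le L/3$, the two sides of~\eqref{eq:main} agree to first order.

\begin{cor}\label{cor}
As $\epsilon\to1/2$, uniformly in $R>0$,
\[
\Eq(R)=(1+O(C))\max\Big\{\frac C2-R,\ \frac C3\Big\},\qquad E^*=(1+O(C))\frac C3 .
\]
\end{cor}

Thus, on a very noisy channel, no policy improves the exponent by more than a factor $1+O(C)$ over a random code for the leading bits at rate $\min\{R,E_0/3\}$.

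\subsection{Other Error Moments}

A second way of verifying the hypothesis of Lemma~\ref{lem:zoom} is to simulate the true channel from the auxiliary one and then run the given decoder. This works for every moment. Put
\[
\Gamma(\rho)=\frac{\rho}{(1+\sqrt\rho)^2}\quad(0<\rho\le1),\qquad \Gamma(\rho)=\frac{\rho}{2(1+\rho)}\quad(\rho\ge1).
\]

\begin{thm}\label{thm:moments}
Let $\rho>0$.

(a) For the BSC($\epsilon$), $E^*_\rho/C\to\Gamma(\rho)$ as $\epsilon\to1/2$.

(b) For the power-limited white Gaussian noise channel with unlimited bandwidth and capacity $C$, the optimal exponent of $\E|X-\hat X|^\rho$ per unit time is exactly $\Gamma(\rho)C$.
\end{thm}
\begin{IEEEproof}Appendix~\ref{app:moments}.\end{IEEEproof}

Achievability is known in both parts~\cite{merhav,wm}, and the case $\rho\ge2$ of (b) is Burnashev's theorem~\cite{b85}. The new statements are the converse in (a) and the converse for $\rho<2$ in (b).

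\section{Gains from Unequal Error Protection at Low Noise}\label{sec:low}

Corollary~\ref{cor} might suggest that equal protection at the right rate is always optimal. To test this, let $E(R)$ be the reliability function of the channel, and put
\[
E_{\sf eq}=\sup_R\min\{E(R),2R\}.
\]
This is the MSE exponent of a quantizer followed by the best block code, when words are assigned to cells at random. The exponent $E_{\sf M}$ is the lower bound on $E_{\sf eq}$ given by random and expurgated codes.

\begin{thm}\label{thm:low}
(a) If $\zeta<(\sqrt{33}-5)/2$, and in particular if $\epsilon\le0.0359$, then two-level superposition coding achieves an MSE exponent strictly larger than $E_{\sf M}$.

(b) For every $\epsilon$,
\[
E^*\le 2\ln2-\frac{8(\ln2)^2}{L+4\ln2}.
\]

(c) For all sufficiently small $\epsilon$,
\[
E^*\ge2\ln2-\frac{14}L,\qquad\text{whereas}\qquad E_{\sf eq}\le2\ln2-\frac{\ln L}{L}.
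\]
\end{thm}
\begin{IEEEproof}Appendix~\ref{app:low}.\end{IEEEproof}

Since $L\sim\frac12\ln(1/\epsilon)$ as $\epsilon\to0$, the gap between $E^*$ and the noiseless exponent $2\ln2$ is $\Theta(1/\ln(1/\epsilon))$. The gap for equal protection is larger by a factor of order at least $\ln\ln(1/\epsilon)$, whatever the true reliability function is.

Part (a) removes codewords that lie close to the center of another cloud; see~\cite{averbuch} for expurgation of superposition codes on broadcast channels. Part (c) applies the random fragmentation of Naor and Tao~\cite{naortao} to the Hamming cube.

\section{Comparison Between the Bounds}\label{sec:compare}

\begin{table}[h]
\caption{Bounds on the MSE exponent $E^*$}\label{table}
\centering
\begin{tabular}{|c|c|c|c|}\hline
$\epsilon$ & Lower bound $2E_0/3$ & Upper bound, Theorem~\ref{thm:main} & Upper bound~\eqref{eq:merhav}\\ \hline
0.45 & 0.0016730 & 0.0016744 & 0.0025126\\ \hline
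0.30 & 0.02843 & 0.02885 & 0.04359\\ \hline
0.15 & 0.1028 & 0.1091 & 0.1683\\ \hline
\end{tabular}
\end{table}

The first two rows of Table~\ref{table} are the channels used in the examples of~\cite{chung}. For the quantized MSE at $R=C/2$, in the very noisy limit, random block coding gives $0.086\,C$, the exponent~\eqref{eq:spc} is $0.2\,C$, and the optimum is $C/3$.

Theorem~\ref{thm:main} improves the upper bound in~\eqref{eq:merhav} for every $\epsilon$. Indeed, $2r(2+\theta)<2r(2)\le L/2$. The second term in~\eqref{eq:merhav} is also at least $2r(2)$, because
\[
(\epsilon^{1/3}+(1-\epsilon)^{1/3})^3\le1+3\zeta^{2/3}\le(1+\sqrt\zeta)^2 .
\]

\section{Future Directions}\label{sec:future}

We have found the optimal exponents to first order at high noise, and the order of the loss at low noise. The main remaining question is whether $E^*=\frac23E_0$ holds exactly on an interval of $\epsilon$ below $1/2$. Theorem~\ref{thm:low} shows that this identity fails for $\epsilon\le0.0359$. For $\epsilon\ge0.131$ the question is now combinatorial. By Lemmas~\ref{lem:code} and~\ref{lem:boot} and by~\eqref{eq:union}, $E^*/2$ is the supremum of the rates of codes with $\sum_{a\ne m}|a-m|^2\zeta^{d(a,m)}\le Ke^{o(N)}$.

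Two other problems are to find the constant in the low-noise gap, and to find the best exponent when all $k$ bits must be recovered. For the latter, Proposition~\ref{prop:share} gives only a lower bound.

\appendices

\section{Proof of Lemma~\ref{lem:code}: Policies and Codes}\label{app:code}

Write $X=(M-1+S)/K$, with $M$ uniform on $[K]$ and $S$ uniform on $[0,1]$. Fix a value of $S$ for which the conditional expected cost is at most $D$. Let $z_m$ list the correct answers at the $m$-th grid point, and let $\hat m$ index the grid point nearest to $\hat X$. Then $|\hat X-X|\ge|\hat m-M|/(2K)$, which proves the second claim.

If $\hat m\ne M$ and $K<2^k$, then $|\hat X-X|>2^{-k}/2$, and hence $c_{\sf q}\ge\frac49|\hat X-X|^2$. This proves the first claim.

For the last claim, give the answers $z_m$ to the $m$-th interval of length $1/K$, and output the midpoint of interval $\hat m$. The error is at most $(|\hat m-M|+1/2)/K$.

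\section{Proof of Proposition~\ref{prop:share}: Recovering All Bits}\label{app:share}

Let $0<\lambda<(C-R)/(C-E_0/3)$. Spend $\lambda N$ queries on a random code for the leading $\lambda NE_0/3$ nats. The remaining bits have rate below capacity on the other $(1-\lambda)N$ queries, so they can also be recovered. Both the error probability of the leading bits and the squared length of the interval they specify are $O(e^{-2\lambda NE_0/3})$. This proves achievability.

With $x^2=(1-\zeta)/(1+\zeta)$, the critical rate is $\phi(x)\ge x^2/2\ge\frac12\ln(1+x^2)=E_0/2$. Hence $T$ is the chord of $E_{\sf r}$ over $[E_0/3,C]$. On this interval $E_{\sf r}$ is convex and not affine, so $T>E_{\sf r}$ in the interior.

Finally, $E_{\sf q,spc}(R)=2(C-R)/(3C'/E_0'-1)$, so it suffices to show that $E_0/C$ strictly increases with $t$. This holds because the ratio of the coefficients in~\eqref{eq:series}, namely $(2n-1)\binom{2n}n4^{-n}$, strictly increases with $n$.

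\section{Proof of Lemma~\ref{lem:zoom}: From Localization to Decoding}\label{app:zoom}

Put $\eta=1-1/\kappa+N^{-1/8}$, and give $M$ a distribution that maximizes
\[
\Phi=H(M|B)-\eta H(M).
\]
It suffices to show that this maximum is at most $o(N)$, because $N^{-1/8}\ln K=o(N)$.

Let $U$ be a function of $M$. Each conditional distribution given $U$ competes in the maximization, so $H(M|B,U)-\eta H(M|U)\le\Phi$. By the chain rule,
\begin{equation}\label{eq:extremal}
\eta H(U)\le H(U|B).
\end{equation}
We apply this to the finest interval that can be decoded.

Let $J=\lceil N^{1/8}\rceil$, $q=\lceil K^{1/J}\rceil$ and $U_j=\lceil M/q^j\rceil$ for $0\le j\le J$. Thus $U_0=M$ and $U_J$ is constant. Put $h_j=-\ln P(U_j|B)$ and $\bar h_j=\E[h_j|M]$. Let $B_{\sim i}$ denote $B$ without its $i$-th coordinate. We apply the Efron--Stein inequality~\cite{blm} conditionally on $M$, comparing $h_j$ with $-\ln P(U_j|B_{\sim i})$. By Bayes' rule this gives
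\begin{equation}\label{eq:es}
\E(h_j-\bar h_j)^2\le\sum_i\E\ln^2\frac{P(B_i|U_j,B_{\sim i})}{P(B_i|B_{\sim i})}\le4N .
\end{equation}
The last step uses $(x-y)^2\le x^2+y^2$ for $x,y\ge0$, and $\sum_bp_b\ln^2p_b\le12/e^2<2$ for a distribution on three points.

Let $\tau=N^{3/4}$, and let $j^*$ be the least $j$ with $\bar h_j\le2\tau$. Then $U=(j^*,U_{j^*})$ is a function of $M$. Bounding entropy by cross-entropy against the weights $P(U_j=u|B)/(J+1)$, we get
\[
H(U|B)\le\ln(J+1)+\E h_{j^*}\le\ln(J+1)+2\tau .
\]
So $H(U)=o(N)$ by~\eqref{eq:extremal}. Given $U$, the message has at most $q^{j^*}$ values, and therefore
\begin{equation}\label{eq:HM}
H(M)\le\E[j^*]\ln q+o(N).
\end{equation}

Now let $\hat M$ be any estimator. If $|\hat M-M|<q^j$, then $U_j$ lies in a list of three values determined by $\hat M$. Since $\hat M$ and $M$ are independent given $B$, the probability that $U_j$ is in this list and $h_j>\tau$ is at most $3e^{-\tau}$. On the event $j^*=j+1$ we have $\bar h_j>2\tau$, and $\Pr(\bar h_j>2\tau,\ h_j\le\tau)\le4N/\tau^2$ by~\eqref{eq:es}. Summing over $j$,
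\[
\Pr\big(j^*\ge1,\ |\hat M-M|<q^{j^*-1}\big)\le J(3e^{-\tau}+4N^{-1/2})=o(1).
\]
As $\ln q=o(N)$ and $J\ln q=O(N)$, it follows that
\[
\E\ln(1+|\hat M-M|)\ge\E[j^*]\ln q-o(N).
\]
Combining this with~\eqref{eq:HM} and the hypothesis gives $H(M)\le\kappa I(M;B)+o(N)$ for the maximizing distribution. Hence $\Phi\le H(M)/\kappa-I(M;B)\le o(N)$.

\section{Proof of Lemma~\ref{lem:pair}: Reversing the Union Bound}\label{app:pair}

Fix a power of two $\ell\le K$, and let $\cN(a)=\{m\in\cM:\ell\le|m-a|<2\ell\}$. This set has at most $2\ell$ elements, and $m\in\cN(a)$ if and only if $a\in\cN(m)$.

For each nonempty $\cN(a)$, choose a distribution $\mu$ on it that maximizes $H(M|B)$ under $V_a$. Let $q_a(m|y)$ be the resulting posterior. As a function of the unnormalized weights, $H(M|B)$ has partial derivative $\E[-\ln q_a(m|B)\mid M=m]$ with respect to $\mu_m$. This is infinite at $\mu_m=0$, since $V_a>0$. So the maximizer is interior and these derivatives are all equal. Their $\mu$-average is $H(M|B)$, and the hypothesis gives
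\begin{equation}\label{eq:kkt}
\E[-\ln q_a(m|B)\mid M=m]\le(1-\vartheta)\ln(2\ell)+o(N)\qquad\text{for every }m\in\cN(a).
\end{equation}

Fix $m\in\cN(a)$ and draw $y$ from $V_a(\cdot|m)=V_m(\cdot|a)$. Changing one coordinate of $y$ changes each of
\[
\ln q_a(m|y),\qquad \ln q_m(a|y),\qquad \ln\frac{W(y|a)}{W(y|m)}
\]
by at most $2\ln\frac{1-\epsilon}\epsilon$. So each has variance $O(N)$. The third has mean zero. By~\eqref{eq:mid}, \eqref{eq:kkt} and Chebyshev's inequality, with probability at least $1/2$,
\[
\min\{W(y|a)q_a(m|y),\ W(y|m)q_m(a|y)\}\ge e^{-o(N)}\ell^{\vartheta-1}\zeta^{d(a,m)}V_a(y|m).
\]
For every $y$ we also have $|\hat m(y)-a|^\rho+|\hat m(y)-m|^\rho\ge(\ell/2)^\rho$. Since each posterior sums to one, pairing the terms $(a,m)$ and $(m,a)$ gives
\begin{align*}
\sum_{a\in\cM}e_a&\ge\sum_{a\in\cM}\sum_{m\in\cN(a)}\sum_yW(y|a)q_a(m|y)|\hat m(y)-a|^\rho\\
&\ge e^{-o(N)}\ell^{\rho-1+\vartheta}\sum_{a\in\cM}\sum_{m\in\cN(a)}\zeta^{d(a,m)} .
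\end{align*}
Adding over the $O(N)$ values of $\ell$ proves~\eqref{eq:reverse}.

\section{Proof of Lemma~\ref{lem:boot}: The Iteration}\label{app:boot}

Let $\gamma=C/(2L-E_0)$. Since $C\le L$ and $E_0\le L/2$, we have $\gamma\le2/3$. Define
\[
\theta_0=0,\qquad \theta_{n+1}=\min\{1,\gamma(1+\theta_n)\}.
\]
This sequence increases to $\theta$. It reaches $1$ in finitely many steps if $\gamma>1/2$, that is, if $2C+E_0>2L$. By~\eqref{eq:series}, all nonconstant coefficients of $(2C+E_0-2L)/t^2$ as a series in $t^2$ are negative, so this function decreases in $t$. At $\epsilon=0.131$ we have $2C+E_0>0.787>2L$. Hence $\gamma>1/2$ for all $\epsilon\ge0.131$.

It remains to construct, for each fixed $n$, a set $\cM_n$ of size at least $2^{-n}K$ that satisfies the hypothesis of Lemma~\ref{lem:pair} with $\vartheta=\theta_n$. Take $\cM_0=[K]$. Given $\cM_n$, put $u=1+\theta_n$. By Lemma~\ref{lem:pair} and Markov's inequality, some $\cM_{n+1}\subset\cM_n$ of at least half the size satisfies
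\begin{equation}\label{eq:rows}
\sum_{m'\in\cM_{n+1}}|m-m'|^u\zeta^{d(m,m')}\le e^{o(N)}\qquad\text{for all }m\in\cM_{n+1}.
\end{equation}
Fix $a$ and a distribution $\mu$ on $\cM_{n+1}$. Let $B$ be the output of $V_a$, and let $M'$ be a fresh sample from the posterior given $B$. We bound the error of $M'$ by its Hamming distance from $M$, and that distance by $I(M;B)$.

{\it Error and distance.} For $m\ne m'$, the probability that $B=y$ is at least $\sqrt{\mu_mV_a(y|m)\mu_{m'}V_a(y|m')}$. Therefore
\[
\Pr(M=m,M'=m')\le\sqrt{\mu_m\mu_{m'}}\sum_y\sqrt{V_a(y|m)V_a(y|m')}=\sqrt{\mu_m\mu_{m'}}\,e^{-E_0d(m,m')/2}.
\]
The equality holds because each coordinate where $z_m$ and $z_{m'}$ differ contributes the factor $\sqrt{\epsilon/2}+\sqrt{(1-\epsilon)/2}=e^{-E_0/2}$. Using $2\sqrt{\mu_m\mu_{m'}}\le\mu_m+\mu_{m'}$ and~\eqref{eq:rows}, we obtain
\[
\E\big[(1+|M-M'|)^u\,e^{-(L-E_0/2)d(M,M')}\big]\le e^{o(N)} .
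\]
By Jensen's inequality,
\begin{equation}\label{eq:errdist}
u\,\E\ln(1+|M-M'|)\le(L-E_0/2)\,\E d(M,M')+o(N).
\end{equation}

{\it Distance and information.} Let $A_i$ be the indicator of $z_{M,i}=z_{a,i}$, and let $p_i=\E[A_i|B_1^{i-1}]$. The series for $\phi$ shows that $\phi(pt)\le p^2\phi(t)$ for $p\in[0,1]$. By the chain rule,
\[
I(M;B)=\sum_i\E[p_i\phi(t)-\phi(p_it)]\ge C\sum_i\E[p_i(1-p_i)]\ge C\sum_i\E\Var(A_i|B)=\frac C2\,\E d(M,M').
\]

Together with~\eqref{eq:errdist}, this verifies the hypothesis of Lemma~\ref{lem:zoom} with $\kappa=\max\{1,1/(\gamma u)\}=1/\theta_{n+1}$. That lemma completes the induction.

\section{Proof of Theorem~\ref{thm:main}: Bounds on the Exponents}\label{app:main}

The lower bound was noted in Section~\ref{sec:review}. For the upper bound we first prove a counting estimate. Let $u>0$, $s\ge1+u$, and $K=\lceil e^{NR'}\rceil$ with $R'>r(s)$. We claim that every $\cM\subset[K]$ of size $\Omega(K)$ satisfies
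\begin{equation}\label{eq:count}
\Sigma:=\sum_{a,m\in\cM,\ a\ne m}|a-m|^u\zeta^{d(a,m)}\ge K^{2+u-s}e^{-o(N)} .
\end{equation}
Put $w=\zeta^{1/s}$ and $\beta=(1-w)/(1+w)$, so that $1+\beta=e^{r(s)}$ and
\begin{equation}\label{eq:product}
w^{d(a,m)}=e^{-Nr(s)}\prod_i(1+\beta z_{a,i}z_{m,i}).
\end{equation}
Expanding the product gives
\begin{equation}\label{eq:psd}
\sum_{a,m\in\cM}w^{d(a,m)}=e^{-Nr(s)}\sum_{S\subset[N]}\beta^{|S|}\Big(\sum_{m\in\cM}\prod_{i\in S}z_{m,i}\Big)^2\ge|\cM|^2e^{-Nr(s)} .
\end{equation}
For large $N$ the right side exceeds $2K$, while the diagonal terms contribute at most $K$. By H\"older's inequality,
\[
K\le\sum_{a\ne m}w^{d(a,m)}\le\Sigma^{1/s}\Big(\sum_{a\ne m}|a-m|^{-u/(s-1)}\Big)^{1-1/s}\le e^{o(N)}\,\Sigma^{1/s}K^{(2s-2-u)/s},
\]
where the last step uses $u/(s-1)\le1$. This proves~\eqref{eq:count}.

We next show that
\begin{equation}\label{eq:family}
\Eq(R)\le(s-\theta)\,r(s)\qquad\text{whenever }s\ge2+\theta\text{ and }r(s)\le R .
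\end{equation}
By continuity in $s$ we may assume $r(s)<R$. If~\eqref{eq:family} fails, choose $\vartheta\in(0,\theta)$, $R'\in(r(s),R)$ and $E$ with $(s-\vartheta)R'<E<\Eq(R)$. For large $N$, Lemma~\ref{lem:code} gives codes of size $K=\lceil e^{NR'}\rceil$ with $\bar e\le9K^2e^{-NE}\le1$. Apply Lemma~\ref{lem:boot}, and then~\eqref{eq:count} with $u=1+\vartheta$. The result is
\[
K^{3+\vartheta-s}\le e^{o(N)}K^3e^{-NE}.
\]
So $E\le(s-\vartheta)R'$, a contradiction.

If $R\ge r(2+\theta)$, take $s=2+\theta$ in~\eqref{eq:family}. Otherwise take the $s$ with $r(s)=R$, and use $s\,r(s)\le L/2$.

\section{Proof of Theorem~\ref{thm:moments}: Other Error Moments}\label{app:moments}

For achievability, quantize at rate $R$ and use a random code, or orthogonal signals in (b). The exponent is $\max_R\min\{\rho R,E_{\sf r}(R)\}$. Here $E_{\sf r}(R)$ equals $C/2-R$ for $R\le C/4$ and $(\sqrt C-\sqrt R)^2$ for $C/4\le R\le C$, asymptotically in (a) and exactly in (b)~\cite{gallager}. The maximum is $\Gamma(\rho)C$.

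\subsection{The binary symmetric channel}
Let $0<R'<E^*_\rho/\rho$. Lemma~\ref{lem:code} gives codes of size $K=\lceil e^{NR'}\rceil$ with $\bar e$ exponentially small. Let $\cM$ be the set of messages with $e_m\le1$. It has size at least $K/2$ for large $N$.

Fix $\sigma\in(0,1)$. Consider a channel with independent outputs $B_i\in\{\pm1\}$ of mean $\sigma tz_{M,i}+c_i$, where the $c_i$ are constants with $|c_i|\le t/2$. Given a distribution on $\cM$, put
\[
\bar z_i=\E[z_{M,i}|B_1^{i-1}],\qquad S=\sum_i\E(z_{M,i}-\bar z_i)^2 .
\]
Form $Y_i$ by overwriting $B_i$ with a fixed sign, with probability $v_i$. Choose the sign and $v_i=O(t)$ as functions of $B_1^{i-1}$ so that $\E[Y_i|B_1^{i-1}]=t\bar z_i$. Then
\[
\E[Y_i|M,B_1^{i-1}]-tz_{M,i}=(1-\sigma+\sigma v_i)\,t\,(\bar z_i-z_{M,i}).
\]
The divergence between two $\pm1$ variables with means $x,x'=O(t)$ is $\frac12(1+O(t))(x-x')^2$. The chain rule and convexity of divergence therefore give
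\[
I(M;B)=(1+O(t))\frac{\sigma^2t^2}2S,\qquad \Delta:=\E D\big(P_{Y|M}\,\|\,W(\cdot|M)\big)\le(1+O(t))\frac{(1-\sigma)^2t^2}2S .
\]
The variational inequality $\E_Pf\le D(P\|Q)+\ln\E_Qe^f$ and the bound $e_m\le1$ give
\[
\rho\,\E\ln(1+|\hat m(Y)-M|)\le\Delta+O(1).
\]
So Lemma~\ref{lem:zoom} applies with
\begin{equation}\label{eq:kappa}
\kappa=\max\Big\{1,\ (1+O(t))\frac{(1-\sigma)^2}{\rho\sigma^2}\Big\}.
\end{equation}

For $\rho\le1$, take $\sigma=1/(1+\sqrt\rho)$ and $c_i=0$, so that $\kappa=1+O(t)$. With $M$ uniform on $\cM$, Lemma~\ref{lem:zoom} gives $R'\le\kappa\,\phi(\sigma t)=(1+O(t))\sigma^2C$, as required.

For $\rho\ge1$, the channel $V_a$ has the above form with $\sigma=1/2$ and $c_i=tz_{a,i}/2$. Hence Lemma~\ref{lem:pair} applies with $\vartheta=1/\kappa=1-O(t)$, and the left side of~\eqref{eq:reverse} is exponentially smaller than $K$. By~\eqref{eq:count} with $u=\rho-1+\vartheta$ and $s=\rho+\vartheta$, this forces
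\[
R'\le r(\rho+\vartheta)\le(1+O(t))\frac{C}{2(1+\rho)} .
\]

\subsection{The Gaussian channel}
Let $N$ now denote $C$ times the duration. The discretization in Lemma~\ref{lem:code} gives signals $z_m\in\mathbb R^K$ with $\|z_m\|^2\le2N$, observed in standard Gaussian noise. We list the changes in the proof.

The channel $V_a$ is Gaussian with mean $(z_a+z_m)/2$, and $\zeta^{d(a,m)}$ becomes $e^{-\|z_a-z_m\|^2/8}$. Lemmas~\ref{lem:zoom} and~\ref{lem:pair} used the discrete alphabet only to bound the variances of log-posteriors and log-likelihood ratios by $O(N)$. The gradient of each such function is now a difference of two convex combinations of the output means, so its norm is $O(\sqrt N)$. The Gaussian Poincar\'e inequality~\cite{blm} gives the same variance bounds, and both lemmas remain valid. The average of $\|z_a-z_m\|^2$ over $\cM^2$ is at most $4N$. By Jensen's inequality, the lower bound in~\eqref{eq:psd} holds with $r(s)=1/(2s)$, and so does~\eqref{eq:count}.

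For the simulation, subtract any known offset, so that $B$ has mean $\sigma z_M$. Use an independent Brownian bridge to extend $B$ to a path $B_v=\sigma vz_M+G_v$ on $[0,1]$, where $G$ is Brownian motion. Let $\bar z_v=\E[z_M|B_{[0,v]}]$, and put
\[
Y=B+(1-\sigma)\int_0^1\bar z_v\,dv=z_M+G_1+(1-\sigma)\int_0^1(\bar z_v-z_M)\,dv .
\]
Let $S=\int_0^1\E\|z_M-\bar z_v\|^2dv$. Girsanov's theorem gives $\Delta\le(1-\sigma)^2S/2$, and Duncan's theorem~\cite{duncan} gives $I(M;B)=\sigma^2S/2\le\sigma^2N$. Thus~\eqref{eq:kappa} holds without the $O(t)$ term. The two cases above now give $\rho R'\le\Gamma(\rho)$ exactly.

\section{Proof of Theorem~\ref{thm:low}: Gains at Low Noise}\label{app:low}

\subsection{Two levels of protection}
Let $s$ attain the maximum in~\eqref{eq:merhav}. Put $p=1+2/s$, and define $w$ and $\beta$ as in~\eqref{eq:product}. Then $E_{\sf M}=(2/p)\ln(1+\beta)$. We claim that
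\begin{equation}\label{eq:cond}
p\beta(1+\beta)>2 .
\end{equation}
If $s=1$, this is equivalent to $\zeta^2+5\zeta-2<0$, which is the hypothesis. If $s>1$, the derivative of $s\,r(s)$ is $\phi(\beta)$, so stationarity gives $p\,\phi(\beta)=\ln(1+\beta)$. Then~\eqref{eq:cond} reduces to $-\ln(1-\beta)>(1+\beta)\ln(1+\beta)$. This holds because $\beta+\beta^2/2$ lies strictly between the two sides.

By~\eqref{eq:cond} we can choose $c\in(0,\beta)$ with $c^2/2>\beta/(p(1+\beta))$. For $b>0$, put $\tau=b/(1+\beta)$ and
\[
g=2\phi(b)-2\tau b+\ln(\cosh^2\tau+\beta\sinh^2\tau)=\frac{\beta}{1+\beta}b^2+O(b^4).
\]
Fix $b$ small, and then $\delta>0$ small, so that
\[
0<R_1:=\frac gp+\delta<\frac{c^2b^2}2,\qquad R_2:=\frac{\ln(1+\beta)-g}p>0,\qquad p\delta<\frac{(\beta-c)^2b^2}2 .
\]
Let $K_i=\lceil e^{NR_i}\rceil$ and $K=K_1K_2$. Draw $K_1$ independent uniform cloud centers. Around each center $u$, draw $K_2$ independent words uniformly from the Hamming sphere of radius $\lfloor N(1-b)/2\rfloor$. On this sphere $\langle z,u\rangle=bN+O(1)$. Number the words cloud by cloud.

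Call a word $z$ {\it clean} if $\langle z,u'\rangle\le cbN$ for every other center $u'$. By Hoeffding's inequality, a given word fails to be clean with probability at most $K_1e^{-Nc^2b^2/2}\to0$.

{\it Pairs in one cloud.} The uniform distribution on the sphere is bounded pointwise by
\[
2^{-N}\exp\{N\phi(b)+\tau(\langle z,u\rangle-bN)+o(N)\}.
\]
Using this for both words in~\eqref{eq:product} gives
\[
\E w^{d(a,m)}\le(1+\beta)^{-N}e^{Ng+o(N)}=K_2^{-p}e^{o(N)}.
\]

{\it Pairs in different clouds.} Let $u'$ be the center of $z_a$. The word $z_m$ is uniform and independent of $(u',z_a)$. Weighting its distribution by $\prod_i(1+\beta z_{a,i}z_{m,i})$ makes its coordinates independent with means $\beta z_{a,i}$. Then $\langle z_m,u'\rangle$ has mean $\beta bN+O(1)$. By~\eqref{eq:product} and Hoeffding's inequality,
\[
\E\big[w^{d(a,m)};\ z_m\text{ clean}\big]\le(1+\beta)^{-N}e^{-N(\beta-c)^2b^2/2+o(N)}\le K^{-p}e^{o(N)} .
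\]

Index differences are at most $K_2$ in the first case and at most $K$ in the second. By Markov's inequality, there is a realization in which at least half of the words $z_m$ are clean and satisfy
\[
\sum_{a\ne m}|a-m|^{2/s}w^{d(a,m)}\le e^{o(N)} .
\]
Since $s\ge1$, raising this to the power $s$ bounds the right side of~\eqref{eq:union} by $e^{o(N)}$. Keep these words and renumber them in order, which cannot increase index differences. Lemma~\ref{lem:code} gives $E^*\ge2(R_1+R_2)=E_{\sf M}+2\delta$.

\subsection{The upper bound}
Let $0<R'<E^*/2$. As before, there are codes of size $K=\lceil e^{NR'}\rceil$ with a set $\cM$ of at least $K/2$ messages having $e_m\le1$. For a set of two messages, the hypothesis of Lemma~\ref{lem:pair} holds trivially with $\vartheta=1$. Hence
\[
\ln(1+|a-m|)\le\frac L2\,d(a,m)+o(N)\qquad\text{for all }a,m\in\cM .
\]
Let $B$ reveal each coordinate of $z_M$ independently with probability $\nu=L/(L+4\ln2)$, and erase it otherwise. For any distribution on $\cM$, put $p_i=\Pr(z_{M,i}=1|B_1^{i-1})$ and $S=\sum_i\E[p_i(1-p_i)]$. Let $M'$ be a posterior sample. Conditioning on $B$ instead of $B_1^i$ cannot increase the expected variance of $z_{M,i}$, so $\E d(M,M')\le2(1-\nu)S$. Also,
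\[
I(M;B)=\nu\sum_i\E H_{\sf B}(p_i)\ge4\nu S\ln2=L(1-\nu)S .
\]
So Lemma~\ref{lem:zoom} applies with $\kappa=1$. Taking $M$ uniform gives $R'\le\nu\ln2$, which proves (b).

\subsection{Many levels of protection}
Let $\epsilon$ be small, and define $\lambda$ by $\epsilon e^{4\lambda}=L^{-2}$, so that $\lambda\sim L/2$. Put $h_0=\ln2$ and $h_j=H_{\sf B}(20^{-j})$ for $j\ge1$. Choose $J$ with $h_J\le L^{-2}$. For $1\le j\le J$, let $n_j=\lfloor20^{-j}N\rfloor$ and $\ell_j=\lfloor Nh_{j-1}/\lambda\rfloor$.

Following~\cite{naortao}, take an independent random ordering of the cube for each $j$. Let $c_j(z)$ be the first point in that ordering within distance $n_j+\ell_j$ of $z$. Keep $z$ if $c_j(z)$ is within distance $n_j$ of $z$ for every $j$.

Ball volumes satisfy ${\sf Vol}(n+1)\le\frac{N+1}{n+1}{\sf Vol}(n)$. So $z$ is kept with probability
\[
\prod_j\frac{{\sf Vol}(n_j)}{{\sf Vol}(n_j+\ell_j)}\ge e^{-NA/\lambda-o(N)},\qquad A=\ln20\sum_{j\ge1}jh_{j-1}<3.46,
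\]
where we used $h_j\le(1+3j)20^{-j}$ for $j\ge1$. Fix orderings that keep at least this fraction of the cube, and number the kept words lexicographically by $(c_1,\dots,c_J)$.

If two kept words are within distance $\ell_j$, then the $j$-th center of each is within distance $n_j+\ell_j$ of the other word. Neither center can precede the other, so the two coincide.

Suppose that the centers of $z_a$ and $z_m$ first differ at level $j$. Then $d(a,m)\ge\ell_j+1>Nh_{j-1}/\lambda$. All words numbered between them lie in one ball of radius $n_{j-1}$, or simply in the cube if $j=1$. Hence $|a-m|\le e^{Nh_{j-1}}\le e^{\lambda d(a,m)}$. If all their centers agree, then $|a-m|\le e^{Nh_J}$.

If the channel flips $F$ bits, minimum-distance decoding returns a word within distance $2F$ of the true one. Therefore
\[
e_m\le e^{2Nh_J}+\E e^{4\lambda F}\le e^{2N/L^2}+(1+L^{-2})^N\le2e^{2N/L^2}.
\]
By Lemma~\ref{lem:code}, $E^*\ge2\ln2-2A/\lambda-2/L^2$. This is at least $2\ln2-14/L$ for small $\epsilon$.

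Finally, put $x=1/(2L)$. For $R\ge\ln2-H_{\sf B}(x)$, the sphere-packing bound~\cite{gallager} gives $E(R)\le D_{\sf B}(x\|\epsilon)$, which tends to $1<2\ln2$ as $\epsilon\to0$. For smaller $R$ we have $2R\le2\ln2-2H_{\sf B}(x)\le2\ln2-(\ln L)/L$. This proves the bound on $E_{\sf eq}$.

\end{document}
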